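\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\hdim}{dim_H}

\title{A short entropy proof that Furstenberg sets exceed Wolff's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that an $(\alpha,\beta)$-Furstenberg set has Hausdorff dimension at least $\alpha+\beta/2+c_0\alpha^3\beta^2(2-\beta)^2$. This contains Shmerkin's theorem on packing dimension and his two-scale dichotomy. The proof uses Shannon's inequalities and two classical identities for the heat flow. It quotes no projection, sum-product or incidence theorem.
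\end{abstract}

\maketitle

\section{Introduction}

A set $E\subset\R^2$ is an \emph{$(\alpha,\beta)$-Furstenberg set} if the lines $\ell$ with $\hdim(E\cap\ell)\ge\alpha$ form a set of Hausdorff dimension at least $\beta$. Classical $\alpha$-Furstenberg sets are $(\alpha,1)$-Furstenberg sets. The elementary bound $\hdim E\ge\alpha+\beta/2$ is due to Wolff, Molter--Rela and H\'era \cite{Wo,MR,He}. The first improvement, at $(\alpha,\beta)=(1/2,1)$, is due to Katz--Tao and Bourgain \cite{KT,B03}.

For $\alpha\in(0,1/2]$ and $\beta\in(2\alpha,2)$, Shmerkin \cite{Sh} found a continuous $c=c(\alpha,\beta)>0$ such that, for each $s\in[1/2,1)$ and all small $\delta$, the covering numbers of $E$ satisfy
\begin{equation}\label{dich}
\mathcal N_\delta(E)\ge\delta^{-\alpha-\beta/2-(1-s)c}\quad\text{or}\quad
\mathcal N_{\delta^s}(E)\ge(\delta^s)^{-\alpha-\beta/2-(1-s)c}.
\end{equation}
He deduced a gain over $\alpha+\beta/2$ for the packing dimension. We give a new proof of these results, in the following stronger form.

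\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ such that, for all $\alpha\in(0,1]$ and $\beta\in(0,2)$, every $(\alpha,\beta)$-Furstenberg set satisfies
\[
\hdim E\ge\alpha+\beta/2+c_0\,\alpha^3\beta^2(2-\beta)^2 .
\]
\end{theorem}

Packing dimension and lower box dimension are both at least $\hdim E$. So Theorem~\ref{main} gives Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{Sh}, with $c=\frac12c_0\alpha^3\beta^2(2-\beta)^2$. In fact the first alternative in \eqref{dich} holds for all small $\delta$.

The 2020 preprint of \cite{Sh} also allows $\beta=2$, but there the statement is false. If $F\subset[0,1]$ is a self-similar Cantor set of dimension $\alpha$, then $E=F\times[-2,2]$ is an $(\alpha,2)$-Furstenberg set with $\mathcal N_\delta(E)=O(\delta^{-\alpha-1})$.

\subsection*{Known proofs}
Shmerkin and Wang \cite{SW} obtained a gain in Hausdorff dimension from the incidence theorem of Orponen and Shmerkin \cite{OS1}. Ren and Wang \cite{RW}, building on \cite{OS2}, proved the sharp bound $\min\{\alpha+\beta,(3\alpha+\beta)/2,\alpha+1\}$. These proofs, like that of \cite{Sh}, rest on Bourgain's discretized projection theorem \cite{B10}. The simplest complete proof of \eqref{dich} that we know combines \cite{Sh} with the proof of Bourgain's theorem by O'Regan, Shmerkin and Wang \cite{OSW}. The latter uses an iterated expansion argument, the projection theorems of Marstrand and Kaufman, the Pl\"unnecke--Ruzsa inequalities and the Balog--Szemer\'edi--Gowers theorem.

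\subsection*{What is new}
The inequality in Theorem~\ref{main} follows from \cite{RW}; our contribution is the proof. It quotes none of the results above, and needs neither uniform subsets nor induction on scales. It has three steps.

\begin{itemize}
\item \emph{Sum-product} (\S\ref{s:sp}). We define the dimension $d(s)$ of a random variable $A$ at scale $2^{-s}$ through Fisher information. If $A$ has small doubling, one integration by parts shows that $d$ is usually near $0$ or $1$. If $A$ is also stable under many dilations, then $d$ cannot drop from $1$ to $0$.
\item \emph{Geometry} (\S\ref{s:geo}). Using two nearby points on a random line, we find a scale at which a nearly extremal Furstenberg set yields a random vector with four small projections.
\item \emph{Resampling} (\S\ref{s:end}). Two uses of submodularity turn this vector into a variable $A$ that contradicts the first step.
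\end{itemize}

Several ingredients adapt known ideas. Lemma~\ref{01} is a symmetric form, with polynomial bounds, of the inverse theorems of Bourgain and Hochman \cite{B03,Ho}. Smoothed entropy at a given scale was used by Varj\'u and Kittle \cite{Va,Ki}. The density argument in Proposition~\ref{sp} goes back to Schnirelmann and Erd\H os \cite{Sc,Er}; see \cite{SG} for sums of sets of scales in a sum-product problem. Zooming into a tube to obtain projections is the idea of \cite{Sh}, and our use of nearby points is akin to the local counting in \cite{SW}. The inequalities \eqref{bsg} follow Tao's entropic Balog--Szemer\'edi--Gowers argument \cite{Ta}. Step (i) of \S\ref{s:end} is an entropic form of a trick of Bourgain \cite[Lemma 5.1]{OSW}.

\section{Entropy}

Logarithms are to base $2$, and $C$ denotes absolute constants. Random variables take finitely many values, unless Gaussian noise has been added. For $X$ in $\R$ or $\R^2$ put $[X]_j=2^{-j}\lfloor2^jX\rfloor$ and $H_j(X)=H([X]_j)$. We use the chain rule freely, and also that $H(X|Y)\le\log N$ if $Y$ determines $X$ up to $N$ choices. The following standard facts also hold conditionally.

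\begin{itemize}
\item[(E1)] If $X_1,\dots,X_r$ are independent given $Y$, then $I(X_1,\dots,X_r;Y)\le\sum_iI(X_i;Y)$.
\item[(E2)] (Submodularity.) If each of $X,Y$ determines $Z$, then $H(Z)\le H(X)+H(Y)-H(X,Y)$.
\item[(E3)] If $X,Y$ are independent and $\pi$ is a linear functional of norm at most $K$, where $K\ge2$, then
\[
H_j(\pi X)-C\le H_j(\pi X+\pi Y)\le H_j(\pi Y)+H_j(X+Y)-H_j(Y)+C\log K .
\]
\end{itemize}
To see (E3), note that $H_j(X+Y)-H_j(Y)$ is within $C$ of $I(X;[X+Y]_j)\ge0$. The same holds for $\pi X$ and $\pi Y$, in either order, and $[X+Y]_j$ determines $[\pi X+\pi Y]_j$ up to $CK$ choices.

\section{A sum-product inequality}\label{s:sp}

Let $A$ be a real random variable and $G$ an independent standard Gaussian. For $s\in\R$ let $p$ be the density of $Y=2^sA+G$, and let $\rho=p'/p$ be its \emph{score}. Define
\[
h_A(s)=I(A;Y),\qquad d_A(s)=1-\EE\rho(Y)^2 .
\]
These are the entropy and the dimension of $A$ at scale $2^{-s}$. We write $h=h_A$ and $d=d_A$, and recall some classical facts.

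\begin{itemize}
\item[(F1)] \emph{$0\le d\le1$, and $\rho(Y),\rho'(Y),\rho''(Y)$ have $L^4$ norms at most $C$.} Both follow from Jensen's inequality, since $(p^{(j)}/p)(Y)=\EE[(\varphi^{(j)}/\varphi)(G)\,|\,Y]$, where $\varphi$ is the density of $G$.

\item[(F2)] \emph{If $B$ is independent of $Y$, the score of $Y+B$ is $\EE[\rho(Y)\,|\,Y+B]$.} This follows by differentiating the convolution. Hence $d_{A+B}\ge d_A$ for independent $A,B$. Also $d_{xA}(s)=d_A(s+\log|x|)$ for $x\ne0$.

\item[(F3)] \emph{$h'=d$ and $d'=(\ln4)\big(d(1-d)-\Var\rho'(Y)\big)$.} Indeed, the density $q$ of $A+\sqrt\tau G$ solves $\partial_\tau q=q''/2$. Integration by parts gives the identities of de Bruijn and McKean \cite{St,Mc}:
\[
\frac{d}{d\tau}\int -q\ln q=\frac12\int\frac{(q')^2}{q},\qquad
\frac{d}{d\tau}\int\frac{(q')^2}{q}=-\int q\,\big((\ln q)''\big)^2 .
\]
Put $\tau=4^{-s}$, rescale, and use $\EE\rho'(Y)=-\EE\rho(Y)^2=d-1$.

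\item[(F4)] \emph{$h(-\infty)=0$ and $|h(j)-H_j(A)|\le C$.} First, $h(s)\le\frac12\log(1+4^s\Var A)$. Second, with $s=j$ and $N=\lfloor2^jA\rfloor$, we have $h(j)=H(N)-H(N|Y)+I(A;Y|N)$. The last two terms are bounded because $\EE(Y-N)^2\le2$.
\end{itemize}

In this section $A',A''$ are independent copies of $A$, $m$ is a positive integer, and
\[
\Delta_x=h_{A-xA'}(m)-h(m)\ge0\qquad(x\in\R).
\]

\begin{lemma}[Zero-one law]\label{01}
$\displaystyle\int_0^md(1-d)\le1+C\sqrt{m\Delta_1}$.
\end{lemma}

\begin{proof}
Fix $s$. Let $Y_1,Y_2$ be independent copies of $Y$, let $r$ be the score of $Y_1-Y_2$, and put
\[
f(y_1,y_2)=\rho(y_1)-\rho(y_2)-2r(y_1-y_2).
\]
Functions inside expectations are evaluated at $(Y_1,Y_2)$. By (F2), $2r(Y_1-Y_2)$ is the conditional expectation of $\rho(Y_1)-\rho(Y_2)$ given $Y_1-Y_2$. Also $\EE\rho(Y)=0$, and $(Y_1-Y_2)/\sqrt2$ has the law of $2^{s-1/2}(A-A')+G$. By Pythagoras,
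\[
\EE f^2=2\,\EE\rho(Y)^2-4\,\EE r(Y_1-Y_2)^2=2\big(d_{A-A'}(s-\tfrac12)-d(s)\big).
\]
Therefore $\int_{-\infty}^m\EE f^2\,ds\le2\Delta_1$.

The operator $\partial=\partial_{y_1}+\partial_{y_2}$ kills $r(y_1-y_2)$, so $g:=\partial f=\rho'(y_1)-\rho'(y_2)$. Integrate by parts against $p(y_1)p(y_2)$, which has Gaussian tails, and use (F1):
\[
2\Var\rho'(Y)=\EE[g\,\partial f]=-\EE\big[f\cdot\big(\partial g+(\rho(Y_1)+\rho(Y_2))g\big)\big]\le C\sqrt{\EE f^2}.
\]
By (F3), $d(1-d)\le d'/\ln4+C\sqrt{\EE f^2}$. Integrate over $[0,m]$ and apply Cauchy--Schwarz.
\end{proof}

\begin{prop}\label{sp}
Let $\alpha\in(0,1]$ and $K\ge2$. Let $A,\lambda$ be random variables in $[-K,K]$ such that $\PP(\lambda\in J)\le K|J|^\alpha$ for all intervals $J$ of length at least $2^{-m}$. Put $\Delta=\Delta_1+\sum_x\PP(\lambda=x)\Delta_x$. Then
\[
\int_0^mh-\frac{h(m)^2}2\le C\alpha^{-1}m^{3/2}\Delta^{1/2}+C\alpha^{-2}m\log K .
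\]
\end{prop}

For example, if $h(s)\approx\sigma s$ with $0<\sigma<1$, the left side is about $\sigma(1-\sigma)m^2/2$. Then $\Delta$ is at least a constant multiple of $m$.

\begin{proof}
The left side is at most $mh(m)-h(m)^2/2\le m^2/2$, so we may assume $\Delta\le m$. The continuous function
\[
\psi(a)=\int_{-\infty}^md(s-a)\,(1-d(s))\,ds
\]
measures how often $d$ drops from $1$ to $0$ across $a$ scales. Since $h'=d$ and $h(0)\le C\log K$,
\begin{equation}\label{avg}
\int_0^m\psi\ge\int_0^m(h(s)-h(0))(1-d(s))\,ds\ge\int_0^mh-\frac{h(m)^2}2-Cm\log K .
\end{equation}
So we must bound $\int_0^m\psi$. For $a\in\R$ and $b\ge0$ we have
\begin{equation}\label{rules}
\psi(a+b)\le\psi(a)+\psi(b),\qquad\psi(-b)\le\psi(b)+2b,\qquad\psi(a-b)\le4^b\psi(a).
\end{equation}
The first holds because $u(1-w)\le u(1-v)+v(1-w)$ for $u,v,w\in[0,1]$. The second holds because
\[
\psi(-b)\le b+\int_{-\infty}^md(s)(1-d(s-b))\,ds=b+\psi(b)+h(m)-h(m-b).
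\]
The third holds because $d'\le(\ln4)d$.

\smallskip\noindent\emph{Step 1: $\psi$ is small at the scales of differences of good dilations.}
Let $\Lambda$ be the set of values $x$ of $\lambda$ with $\Delta_x\le2\Delta$. Then $\PP(\lambda\in\Lambda)\ge1/2$. For $x,y\in\Lambda$ with $|x-y|=2^{-a}$, put $S=A-A''+(y-x)A'$. Apply (E3) with $X=(-xA',-yA')$, $Y=(A,A'')$ and $\pi(u,v)=u-v$. By (F4), it gives
\[
h_S(m)-h(m)\le\Delta_1+\Delta_x+\Delta_y+C\le5\Delta+C .
\]
By (F2), $d_S(s)\ge\max\{d(s),d(s-a)\}$. Hence
\[
\psi(a)\le\int_{-\infty}^md_S(1-d)\le\int_{-\infty}^m(d_S-d)+\int_{-\infty}^md(1-d)\le C(\sqrt{m\Delta}+\log K),
\]
where we used Lemma~\ref{01} and $\int_{-\infty}^0d=h(0)$. By the third rule in \eqref{rules}, a bound of the same form holds on the closed set
\[
\mathcal A=\{a\in\R:\ 2^{-a-1}\le|x-y|\le2^{-a}\text{ for some }x,y\in\Lambda\}.
\]

\smallskip\noindent\emph{Step 2: there are many such scales.}
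Let $N(a)$ be the least number of sets of diameter at most $2^{-a}$ that cover $\Lambda$. Then $N(a+1)\le2N(a)$, and $N(a+1)=N(a)$ if $a\notin\mathcal A$. Integrating $\log N(a+1)-\log N(a)\le1_{\mathcal A}(a)$, and using the hypothesis on $\lambda$, we get
\[
|\mathcal A\cap[0,z]|\ge\log N(z)-\log N(1)\ge\alpha z-C\log K\qquad(0\le z\le m).
\]
Let $z=b$ minimize $|\mathcal A\cap[0,z]|-\alpha z/2$ on $[0,m]$. The minimum is at most $0$, so $b\le C\alpha^{-1}\log K$. If $b=m$, the proposition follows from the trivial bound $m^2/2$, so assume $b<m$. By minimality, $\mathcal B=(\mathcal A-b)\cap[0,\infty)$ satisfies
\begin{equation}\label{dens}
|\mathcal B\cap[0,z]|\ge\alpha z/2\qquad(0\le z\le m-b).
\end{equation}
As $\mathcal A$ is closed, this forces $b\in\mathcal A$. So for $a\in\mathcal B$, \eqref{rules} and Step 1 give
\[
\psi(a)\le\psi(a+b)+\psi(b)+2b\le\eta:=C(\sqrt{m\Delta}+\alpha^{-1}\log K).
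\]
For $a\in[m-b,m]$ we also have $\psi(a)\le h(b)\le h(0)+b\le\eta$.

\smallskip\noindent\emph{Step 3: adding scales.}
Let $M_0=\{0\}$ and $M_r=\{a\in[0,m-b]:\psi(a)\le r\eta\}$ for integers $r\ge1$. These sets are closed, increasing in $r$, and contain $0$. Each component of $[0,m-b]\setminus M_r$ is an interval whose left endpoint $z$ lies in $M_r$. By \eqref{dens}, $z+\mathcal B$ fills at least a fraction $\alpha/2$ of this interval, and by \eqref{rules} that part lies in $M_{r+1}$. Thus $|[0,m-b]\setminus M_r|\le(1-\alpha/2)^rm$, and
\[
\int_0^m\psi\le b\eta+\eta\sum_{r\ge0}(1-\alpha/2)^rm\le3\eta m/\alpha .
\]
Together with \eqref{avg}, this proves the proposition.
\end{proof}

\section{From a Furstenberg set to four small projections}\label{s:geo}

Fix $\alpha,\beta,\e>0$ and put $\sigma=\beta/2$. Suppose that $E$ is an $(\alpha',\beta')$-Furstenberg set with $\alpha'>\alpha$ and $\beta'>\beta$, and that $\hdim E<\alpha+\sigma+\e$. We shall prove
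\begin{equation}\label{goal}
\e\ge\alpha^3\sigma^2(1-\sigma)^2/C .
\end{equation}
Theorem~\ref{main} follows on letting $\alpha\uparrow\alpha'$ and $\beta\uparrow\beta'$.

We work at a scale $2^{-n}$ with $n$ large. Constants in $O(\cdot)$ may depend on the data just fixed, but not on $n$. We write $x\la y$ for $x\le y+C\e n$ with $C$ \emph{absolute}. This absorbs all errors $O(\log n)$.

A random variable is \emph{$\gamma$-Frostman} if it is bounded by $O(1)$ and lies in any given ball of radius $r\ge2^{-n}$ with probability at most $n^{O(1)}r^\gamma$. It then has $H_j\ga\gamma j$ for $0\le j\le n$. For $w\in\R^2$ put $\pi_tw=w_1t+w_2$, and identify $w$ with the line $\{(t,\pi_tw):t\in\R\}$.

The first lemma is only pigeonholing.

\begin{lemma}\label{setup}
For arbitrarily large $n$ there are an integer $m\in[\alpha n/4,n/2]$, a union $E_n$ of at most $2^{(\alpha+\sigma+\e)n}$ dyadic squares of side $2^{-n}$, a random line $L\in\R^2$, and real random pairs $(t_i,t_i')$, $1\le i\le4$, that are independent given $L$, such that:
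\begin{itemize}
\item[(a)] $L$ is $\beta$-Frostman and takes at most $\lceil2^{\beta(n-j)}\rceil$ values in each dyadic square of side $2^{-j}$, $0\le j\le n$;
\item[(b)] given any value of $L$, both $t_i$ and $t_i'$ are $\alpha$-Frostman, and the points of $L$ with these abscissas lie in $E_n$;
\item[(c)] $|t_i-t_j|\ge n^{-O(1)}$ for $i\ne j$;
\item[(d)] $2^{-m-1}<|t_i-t_i'|\le2^{-m}$ and $I(t_i;t_i'\,|\,L,[t_i]_m)=O(\log n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Hausdorff content $\mathcal H^\gamma_\infty$ is countably subadditive. After swapping the axes if necessary and passing to a bounded part of $E$, we find $\kappa>0$ and a bounded set of lines $w$, of $\beta$-content at least $\kappa$, each with $\mathcal H^\alpha_\infty\{t:(t,\pi_tw)\in E\}\ge\kappa$. Cover $E$ by arbitrarily small dyadic squares with $\sum(\text{side})^{\alpha+\sigma+\e}\le1$, and let $E_n$ be the union of those of side $2^{-n}$. Since $\sum_{n\ge2}n^{-2}<1$, two applications of subadditivity give a large $n$ and a set $\mathcal L$ of these lines, of $\beta$-content at least $\kappa n^{-2}$, such that
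\[
S_w=\{t:(t,\pi_tw)\in E_n\}
\]
has $\alpha$-content at least $\kappa n^{-2}$ for every $w\in\mathcal L$.

We use the discrete Frostman lemma (cf.\ \cite{FO}). Given a bounded set $S$, take a maximal subset $S^*$ with at most $\lceil2^{\gamma(n-j)}\rceil$ points in each dyadic cube of side $2^{-j}$, $0\le j\le n$. The maximal cubes in which this bound is attained are disjoint and cover $S$. Hence $|S^*|\ge2^{\gamma n}\mathcal H^\gamma_\infty(S)/C$. With $\gamma=\beta$ and $\gamma=\alpha$ respectively, the uniform distributions on $\mathcal L^*$ and on $S_w^*$ are therefore $\gamma$-Frostman.

Fix $w\in\mathcal L^*$ and let $m_0=\lceil\alpha n/4\rceil$. Let $t$ be uniform on $S_w^*$, and let $t'$ be an independent copy of $t$ given $[t]_{m_0}$. Summing over the $O(2^{m_0})$ values of $[t]_{m_0}$ gives
\[
\PP(|t-t'|\le2^{-n/2})\le2^{m_0}n^{O(1)}2^{-\alpha n/2}=o(1).
\]
So for some integer $m\in[m_0,n/2]$, the event $2^{-m-1}<|t-t'|\le2^{-m}$ has probability at least $1/n$. At least a fraction $1/n$ of the lines in $\mathcal L^*$ share the same $m$. Let $L$ be uniform on these lines.

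Conditioned on this event, $t$ is still $\alpha$-Frostman. Cut $\R$ into seven consecutive intervals, each containing $t$ with conditional probability at least $1/8$. Each has length at least $n^{-O(1)}$. Given $L=w$, let $(t_i,t_i')$ have the law of $(t,t')$ conditioned on the event and on $t$ lying in the $(2i-1)$th interval.

In total we have conditioned on an event of probability at least $1/(8n)$, so only the last claim of (d) needs comment. The law of $(t_i,t_i')$ given $L=w$ has relative entropy at most $\log(8n)$ with respect to a law under which the coordinates are independent given $[t]_{m_0}$. Hence
\[
I(t_i;t_i'\,|\,L,[t_i]_m)\le I(t_i;t_i'\,|\,L,[t_i]_{m_0})\le\log(8n).\qedhere
\]
\end{proof}

Now zoom into the tube of width $2^{-k}$ around $L$, where $k=n-m\ge m$. Put
\[
Q=[L]_k,\qquad W=2^k(L-Q)\in[0,1)^2,\qquad T_i=[t_i]_m .
\]

\begin{lemma}\label{zoom}
For $1\le i\le4$ and $0\le j\le m$,
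\[
H_m(\pi_{T_i}W\,|\,Q,T_i)\la\sigma m,\qquad H_j(W\,|\,Q,T_1,\dots,T_4)\ga2\sigma j .
\]
\end{lemma}

\begin{proof}
Fix $i$, and let $P,P'$ be the points of $L$ with abscissas $t_i,t_i'$. Put $X=[P]_n$, $X'=[P']_n$ and $X_0=[P]_m$. By (b), $H(X)\la(\alpha+\sigma)n$ and $H(X|L)\ga\alpha n$, and likewise for $X'$. Thus
\begin{equation}\label{small}
I(X;L)\la\sigma n,\qquad I(X';L)\la\sigma n .
\end{equation}

\smallskip\noindent\emph{Two distant points determine the line.}
Let $l\in\{m,k,n\}$, and take two independent copies of $P$ given $[L]_l$. By (b), their abscissas are at least $n^{-O(1)}$ apart with probability at least $1-1/n$. In that case the two copies of $[P]_l$ determine $[L]_l$ up to $n^{O(1)}$ choices. So the entropy of $[L]_l$ given these copies is $O(\log n)$. Apply (E1), conditionally on $Q$ when $l=n$. Since $Q$ determines $[L]_m$ and $[L]_n$ determines $L$, we get
\begin{equation}\label{wolff}
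I(X_0;Q)\ga\tfrac12H_m(L)\ga\sigma m,\qquad I(X;Q)\ga\tfrac12H(Q)\ga\sigma k,\qquad I(X;L|Q)\ga\tfrac12H(L|Q).
\end{equation}
The last of these, with \eqref{small} and $H(L)\ga2\sigma n$, gives
\begin{equation}\label{half}
H(Q|X)=H(Q)-I(X;L)+I(X;L|Q)\ga\tfrac12H(Q).
\end{equation}

\smallskip\noindent\emph{Two nearby points determine the tube.}
We have
\begin{equation}\label{near}
H(Q|X)\la I(X';L|X)\la I(X';L|X_0)\la I(X';L)-I(X_0;L).
\end{equation}
Each step uses one part of (d). The first holds because $|t_i-t_i'|>2^{-m-1}$, so $(X,X')$ determines $Q$ up to $O(1)$ choices. The second holds because its left side exceeds its right side by at most $I(X';X|L,X_0)\le I(t_i';t_i|L,T_i)$. The third holds because $|t_i-t_i'|\le2^{-m}$, so $X'$ determines $X_0$ up to $O(1)$ choices.

By \eqref{wolff}, $I(X_0;L)=I(X_0;Q)+I(X_0;L|Q)\ga\sigma m+I(T_i;L|Q)$. Inserting this, \eqref{small} and \eqref{half} in \eqref{near} gives $\frac12H(Q)+I(T_i;L|Q)\la\sigma k$. Since $H(Q)\ga2\sigma k$, we conclude that
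\[
H(Q)\la2\sigma k,\qquad I(T_i;L|Q)\la0 .
\]
This holds for each $i$, so (E1) yields the second assertion:
\[
H_j(W|Q,T_1,\dots,T_4)\ge H_{k+j}(L)-H(Q)-\sum_iI(T_i;L|Q)\ga2\sigma j .
\]

Finally, $\pi_{T_i}W=2^k(\pi_{t_i}L-\pi_{t_i}Q)+O(2^{-m})$. So $[\pi_{T_i}W]_m$, which is a function of $(L,T_i)$, is determined by $(X,Q)$ up to $O(1)$ choices. As $X$ determines $T_i$, \eqref{small} and \eqref{wolff} give
\[
H_m(\pi_{T_i}W|Q,T_i)\la I(X;L|Q,T_i)\le I(X;L|Q)=I(X;L)-I(X;Q)\la\sigma m .\qedhere
\]
\end{proof}

\section{End of the proof}\label{s:end}

\subsection*{Coordinates}
Let $Z=(Q,T_1,T_2,T_3)$ and
\[
U_0=\frac{T_2-T_3}{T_2-T_1}\,\pi_{T_1}W,\qquad V_0=\frac{T_3-T_1}{T_2-T_1}\,\pi_{T_2}W,\qquad
\lambda=\frac{(T_4-T_1)(T_2-T_3)}{(T_2-T_4)(T_3-T_1)} .
\]
Then $\pi_{T_3}W=U_0+V_0$ and $\pi_{T_4}W=\frac{T_2-T_4}{T_2-T_3}(U_0+\lambda V_0)$. By (c), all these fractions and their inverses are bounded by $n^{O(1)}$. Given $Z$, the variables $\lambda$ and $T_4$ determine each other. Put $U=[U_0]_m$ and $V=[V_0]_m$. Lemma~\ref{zoom} gives
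\begin{gather}
H(U|Z),\quad H(V|Z),\quad H(U+V|Z),\quad H_m(U+\lambda V|Z,\lambda)\ \la\ \sigma m,\label{up}\\
H_j(U,V|Z,\lambda)\ga2\sigma j\qquad(0\le j\le m).\label{low}
\end{gather}
In particular $H(U|V,Z)\ga\sigma m$, $H(V|U,Z)\ga\sigma m$ and $I(U;V|Z)\la0$.

\subsection*{Resampling}
Given $(Z,U)$, let $R$ be a copy of $V$, independent of all earlier variables. Put $D=(Z,R)$. Given $D$, let $A$ and $A'$ be copies of $U$, independent of each other and of all earlier variables.

Given $Z$, the sequence $V,U,R,A$ is a Markov chain, and both $(U,R)$ and $(A,R)$ have the law of $(U,V)$. Hence
\begin{equation}\label{chain}
H(A|D)\ga\sigma m,\qquad H(U,R,A|Z)\ga3\sigma m,\qquad H(V,U,R,A|Z)\ga4\sigma m .
\end{equation}
Now $U-A=(U+R)-(A+R)$ and $V+A=(U+V)-(U+R)+(A+R)$. So (E2), \eqref{up} and \eqref{chain} give
\begin{equation}\label{bsg}
\begin{aligned}
H(U-A|Z)&\le H(U,A|Z)+H(U+R,A+R|Z)-H(U,R,A|Z)\la\sigma m,\\
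H(V+A|Z)&\le H(V,A|Z)+H(U+V,U+R,A+R|Z)-H(V,U,R,A|Z)\la\sigma m .
\end{aligned}
\end{equation}
Since $I(R;U,V,\lambda|Z)=I(U;V|Z)\la0$, the bound \eqref{low} remains true with $D$ in place of $Z$. Together with \eqref{bsg}, this shows that adding $(-A,A')$ to $(U,V)$ hardly increases its entropy:
\begin{equation}\label{inv}
H(U-A,V+A'|D)-H(U,V|D,\lambda)\la0 .
\end{equation}

\subsection*{Applying the sum-product inequality}
By (c), the M\"obius map $T_4\mapsto\lambda$ shrinks distances between values of $T_4$ by a factor of at most $n^{O(1)}$. So by (b), the law of $\lambda$ given $(L,Z)$ satisfies the hypothesis of Proposition~\ref{sp} with $K=n^{O(1)}$. The variable $R$ is independent of $\lambda$ given $(L,Z)$. Thus the law of $\lambda$ given $D$ is a mixture of these laws, and satisfies the hypothesis too.

Apply the proposition to the laws of $A$ and $\lambda$ given each value of $D$. Then $h$ and $\Delta$ depend on $D$. We estimate the three terms on average, using (F4).

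\smallskip\noindent(i) \emph{$\EE\Delta\la0$.}
First, $H(A-A'|D)=H(U-A|D)\la\sigma m$. Next apply (E3), given $(D,\lambda)$, with $X=(-A,A')$, $Y=(U,V)$ and $\pi(u,v)=u+\lambda v$. By \eqref{inv} and \eqref{up},
\[
H_m(A-\lambda A'|D,\lambda)\la H_m(U+\lambda V|D,\lambda)\la\sigma m .
\]
The claim follows because $H(A|D)\ga\sigma m$ and $(A,A')$ is independent of $\lambda$ given $D$.

\smallskip\noindent(ii) \emph{$\EE h(j)\ga\sigma j$ for integers $0\le j\le m$.}
Apply (E3) at level $m$, given $D$, with $X=V$, $Y=A$ and $\pi x=2^{j-m}x$. By \eqref{chain} and \eqref{bsg},
\[
H_j(V|D)\la H_j(A|D)+H(V+A|D)-H(A|D)\la H_j(A|D).
\]
Therefore $2\sigma j\la H_j(U|D)+H_j(V|D)\la2H_j(A|D)$.

\smallskip\noindent(iii) \emph{$\EE\,h(m)^2\le\sigma^2m^2+C\e nm$.}
For each value of $D$, let $\Gamma\ge0$ be the difference $H(U-A,V+A')-H(U,V)$ in the conditional law. By \eqref{inv}, $\EE\Gamma\la0$. By (a), $(U,V)$ takes at most $2^{2\sigma m+1}$ values in this law, so
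\[
2h(m)-C\le H(A,A')\le H(U-A,V+A')\le2\sigma m+1+\Gamma .
\]
Thus $\EE(h(m)-\sigma m)_+\la0$. Since also $h(m)\le m+O(\log n)\le2m$, the claim follows.

\smallskip
Average the conclusion of Proposition~\ref{sp} over $D$. By (i)--(iii), the monotonicity of $h$ and Jensen's inequality,
\[
\tfrac12\sigma m^2-\tfrac12\sigma^2m^2\le C\alpha^{-1}m^{3/2}(\e n)^{1/2}+C\e nm .
\]
Since $n\le4m/\alpha$, this gives $\sigma(1-\sigma)\le C(\e/\alpha^3)^{1/2}+C\e/\alpha$. This implies \eqref{goal}, and Theorem~\ref{main} is proved. \qed

\end{document}
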